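\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fin}{\mathrm{Fin}}
\DeclareMathOperator{\Kat}{K}

\begin{document}

\title[P-points from extremally disconnected groups]{Extracting P-points from extremally disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A topological group is \emph{extremally disconnected} if each of its open subsets has open closure. Arhangel'skii [C.~R.~Acad.~Sci.~Paris 265 (1967)] asked whether a nondiscrete group of this kind exists in ZFC. Reznichenko and Sipacheva [Proc.~Amer.~Math.~Soc.~149 (2021)] showed that a countable one yields a rapid ultrafilter, and left open whether it yields a P-point.

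We prove that it does. We also obtain a P-point from every nondiscrete extremally disconnected group which has a neighborhood base of open subgroups and is smaller than the first measurable cardinal. Hence it is consistent that all extremally disconnected groups with such a base, of any cardinality, are discrete.

Both results come from one coloring of a countable Boolean group. It turns a Kat\v{e}tov reduction of the ideal $\fin^2$ into two disjoint open sets which accumulate at the neutral element.
\end{abstract}

\maketitle


\section{Introduction}

The terminology which appears below is explained in Section~\ref{sec:preliminaries}.

In 1967 Arhangel'skii \cite{Arh} asked whether there is, in ZFC, a nondiscrete extremally disconnected group. Sirota \cite{Sirota} constructed one under CH, and Louveau \cite{Louveau} showed that a selective ultrafilter is enough. These groups are countable and their topologies are linear. Under Martin's Axiom, Malykhin \cite{Malykhin} obtained a group whose topology is even maximal among the nondiscrete ones.

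A number of results go in the other direction and derive a special ultrafilter from a group. Protasov \cite{Protasov} derived a P-point from a maximal group (for union ultrafilters this goes back to Blass and Hindman \cite{BH}). Zelenyuk \cite{Zel06} derived a P-point from an extremally disconnected group which contains a countable nonclosed \emph{discrete} set. Sipacheva \cite{Sip15} derived a rapid ultrafilter from a countable extremally disconnected group with many open subgroups. Finally, Reznichenko and Sipacheva \cite{RS} did so for all countable nondiscrete extremally disconnected groups (see also \cite{HvM}). Two problems remained. The first is whether every such countable group yields a P-point (see the problems in \cite{RS}). The second is the uncountable case of Arhangel'skii's problem which, as far as we know, was open even for linear topologies.

We solve the first problem: if an extremally disconnected group contains any countable nonclosed set, then there is a P-point (Corollary~\ref{cor:countable}). We solve the second problem for linear topologies: if a nondiscrete extremally disconnected group has a linear topology and is smaller than the first measurable cardinal, then there is a P-point (Corollary~\ref{cor:linear}). Since consistently there are no P-points \cite{Wimmers,CG}, no nondiscrete extremally disconnected group with a linear topology can be constructed in ZFC. We do not settle Arhangel'skii's problem for uncountable groups with nonlinear topologies.

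Our argument shares a viewpoint with the treatment of P-points by Filip\'ow, Kowitz and Kwela \cite{FKK}. They regard the failure of the P-point property as a Kat\v{e}tov reduction of the ideal $\fin^2$, and ask whether such a reduction appears once countably many sets are adjoined to a given ideal (\cite[Lemma~6.2 and Theorem~6.3]{FKK}). They use this to construct ultrafilters. We use a reduction of $\fin^2$ to obtain an obstruction. A sequence of neighborhoods of $0$ in an extremally disconnected group determines an ultrafilter on $\omega$. If this ultrafilter is not a P-point, then after adjoining countably many further neighborhoods we find a pattern like $\fin^2$ inside every neighborhood of $0$. We then define a continuous two-coloring for which no such pattern is monochromatic.

The coloring is built on the rule behind Yablo's paradox \cite{Yablo}, with ``all later indices'' replaced by a finite range of later indices. A result of a similar flavor, which we do not use, is Zelenyuk's theorem that increasing sequences of principal left ideals of $\beta\mathbb{Z}$ are finite \cite{Zel22}.

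Here is a plan of the paper. Section~\ref{sec:preliminaries} collects definitions and known facts, and attaches a filter to a sequence of neighborhoods. In Section~\ref{sec:coloring} we define the coloring and prove its main property. Section~\ref{sec:countable} deals with countable groups and Section~\ref{sec:linear} with linear topologies. Section~\ref{sec:by-products} contains the consistency statement, two further consequences and a question.


\section{Preliminaries}
\label{sec:preliminaries}

We work in ZFC. Intervals such as $[a,b]$ and $(a,b]$ consist of natural numbers, and they may be empty.


\subsection{Kat\v{e}tov order and P-points}

Filters on $\omega$ are proper and contain the cofinite sets. The dual ideal of a filter $\cF$ is denoted by $\cF^*$. An ultrafilter $\cU$ is a \emph{P-point} if for any $A_0,A_1,\ldots\in\cU$ there is $A\in\cU$ with every $A\setminus A_k$ finite.

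Given ideals $\I$ on $X$ and $\J$ on $Y$, we write $\J\leq_{\Kat}\I$ if some $f:X\to Y$ satisfies $f^{-1}[B]\in\I$ for all $B\in\J$. The ideal $\fin^2$ consists of the subsets of $\omega\times\omega$ having only finitely many infinite vertical sections.

\begin{theorem}[{\cite[Observation~2.1]{BF}, see also \cite[Theorem~2.4]{FKK}}]
\label{thm:P-point}
An ultrafilter $\cU$ on $\omega$ is a P-point if and only if $\fin^2\not\leq_{\Kat}\cU^*$.
\end{theorem}

We will use reductions of $\fin^2$ in the following form.

\begin{lemma}
\label{lem:columns}
If $\cF$ is a filter on $\omega$ and $\fin^2\leq_{\Kat}\cF^*$, then there are sets $\omega=A_0\supseteq A_1\supseteq\dots$ in $\cF$ with empty intersection such that every $A\in\cF$ has infinite intersection with some $A_k\setminus A_{k+1}$.
\end{lemma}

\begin{proof}
Let $f$ witness $\fin^2\leq_{\Kat}\cF^*$, and put $A_k=f^{-1}[\{(i,j):i\geq k\}]$. These sets belong to $\cF$. If $A$ meets each $A_k\setminus A_{k+1}$ in a finite set, then $f[A]\in\fin^2$. Hence $A\in\cF^*$, and so $A\notin\cF$.
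\end{proof}


\subsection{Extremally disconnected groups}

All topological groups are Hausdorff. A space is \emph{extremally disconnected} if the closure of every open set is open or, equivalently, if disjoint open sets have disjoint closures. It is a \emph{P-space} if countable intersections of open sets are open. A group topology is \emph{linear} if the open subgroups form a base at the neutral element. A group is \emph{Boolean} if each element is its own inverse. Boolean groups are written additively and viewed as vector spaces over the two-element field.

\begin{theorem}\
\label{thm:known}
\begin{enumerate}
\item \textup{(Malykhin \cite{Malykhin}, see also \cite[Section~4.5]{AT})} Every extremally disconnected group has an open Boolean subgroup.\label{thm:known:boolean}
\item \textup{(Isbell, see \cite[12H]{GJ})} An extremally disconnected Tychonoff P-space which is smaller than every measurable cardinal is discrete.\label{thm:known:isbell}
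\end{enumerate}
\end{theorem}

The next lemma is standard.

\begin{lemma}
\label{lem:ED}
Let $G$ be an extremally disconnected group.
\begin{enumerate}
\item If $Y\subseteq G$ is open and $c:Y\to\{0,1\}$ is continuous, then the neutral element has a neighborhood $H$ such that $c$ is constant on $H\cap Y$.\label{lem:ED:constant}
\item Open subspaces and countable subspaces of $G$ are extremally disconnected.\label{lem:ED:subspace}
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{lem:ED:constant}) The open sets $c^{-1}[\{0\}]$ and $c^{-1}[\{1\}]$ have disjoint closures, so one of these closures omits the neutral element.

(\ref{lem:ED:subspace}) The case of open subspaces is clear. Let $\{u_n:n\in\omega\}$ and $\{v_n:n\in\omega\}$ be disjoint relatively open subsets of a countable subspace. By regularity, there are open sets $U_n\ni u_n$ and $W_n\ni v_n$ such that $\overline{U_n}$ contains no $v_i$ and $\overline{W_n}$ contains no $u_i$. The open sets
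$$\bigcup_{n}\Big(U_n\setminus\bigcup_{i\leq n}\overline{W_i}\Big)\quad\text{and}\quad\bigcup_{n}\Big(W_n\setminus\bigcup_{i\leq n}\overline{U_i}\Big)$$
are disjoint and contain the two given sets. Their closures are disjoint as well.
\end{proof}


\subsection{Scales and their filters}

\begin{definition}
A \emph{scale} on a Boolean group $G$ is a sequence $O=(O_k)_{k\in\omega}$ of subsets of $G$ such that $O_0=G$, $0\in O_{k+1}$ and $O_{k+1}+O_{k+1}\subseteq O_k$ for all $k$. We put $O_\infty=\bigcap_kO_k$. The \emph{level} of $x\in G\setminus O_\infty$ is
$$\ell_O(x)=\max\{k:x\in O_k\}.$$
For $H\subseteq G$ we abbreviate $\ell_O[H\setminus O_\infty]$ to $\ell_O[H]$.

If $G$ is a topological group, then the scale is called \emph{topological} when every $O_k$ is clopen and $O_\infty$ is not a neighborhood of $0$. In this case we define
$$\cF_O=\{A\subseteq\omega:\ell_O[H]\subseteq A\text{ for some neighborhood $H$ of $0$}\}.$$
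\end{definition}

Note that a scale is decreasing. If it is topological, then $\ell_O$ is continuous on the open set $G\setminus O_\infty$.

\begin{lemma}
\label{lem:filter}
If $O$ is a topological scale on a Boolean group $G$, then $\cF_O$ is a filter. If $G$ is extremally disconnected, then $\cF_O$ is an ultrafilter.
\end{lemma}

\begin{proof}
No neighborhood of $0$ is contained in $O_\infty$, so $\emptyset\notin\cF_O$. The neighborhoods $O_k$ show that cofinite sets belong to $\cF_O$. Closure under supersets and finite intersections is clear. For the second claim, apply Lemma~\ref{lem:ED}(\ref{lem:ED:constant}) to the composition of $\ell_O$ with the characteristic function of a set $A\subseteq\omega$.
\end{proof}


\section{The coloring associated with a scale}
\label{sec:coloring}

This section contains the tool on which both of our main results rest. We fix
\begin{itemize}
\item a countable (possibly finite) Boolean group $B$,
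\item a scale $O$ on $B$, whose level function is denoted by $\ell$,
\item a function $\mu:B\setminus\{0\}\to\omega$,
\item finite subgroups $\{0\}=V_0\subseteq V_1\subseteq\dots$ with union $B$.
\end{itemize}


\subsection{The functions $\rho_k$ and the set $T(x)$}

For $x\in B$ and $k\in\omega$, let
$$\|x\|=\min\{n:x\in V_n\}\qquad\text{and}\qquad\rho_k(x)=\min\{n:x\in V_n+O_k\}.$$
Thus $\rho_k(x)$ tells how far we must go in $B$ to approximate $x$ with precision $O_k$.

\begin{lemma}
\label{lem:rho}
Let $x,y,w\in B$ and $k\in\omega$.
\begin{enumerate}
\item $\rho_k(x)\leq\rho_{k+1}(x)\leq\|x\|$, and $\rho_k(x)=0$ if and only if $x\in O_k$.\label{lem:rho:basic}
\item If $\rho_k(w)>\|y\|$, then $\rho_j(y+w)=\rho_j(w)$ for all $j\geq k$.\label{lem:rho:tail}
\item If $w\in O_{k+1}$, then $\rho_k(y+w)\leq\rho_{k+1}(y)$ and $\rho_k(y)\leq\rho_{k+1}(y+w)$.\label{lem:rho:head}
\end{enumerate}
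\end{lemma}

\begin{proof}
(\ref{lem:rho:basic}) This is immediate from the definitions.

(\ref{lem:rho:tail}) Let $j\geq k$. For $n\geq\|y\|$ we have $y+w\in V_n+O_j$ if and only if $w\in V_n+O_j$. Both statements are false for $n=\|y\|$, hence also for smaller $n$.

(\ref{lem:rho:head}) If $y\in V_n+O_{k+1}$, then $y+w\in V_n+O_k$. This gives the first inequality. The second one follows from the first, as $y=(y+w)+w$.
\end{proof}

\begin{definition}
For $x\in B$, let $T(x)$ be the unique subset of $\omega$ such that, for all $k$,
\begin{equation}
\label{eq:T}
k\in T(x)\iff T(x)\cap(k,\rho_k(x)]=\emptyset.
\end{equation}
\end{definition}

The definition is correct. If $k\geq\|x\|$, then the interval in \eqref{eq:T} is empty, so $k\in T(x)$. The remaining $k$ are decided one by one, going downwards. The same recursion shows that $T(x)\cap[k,\infty)$ depends only on the numbers $\rho_j(x)$ with $j\geq k$. Together with Lemma~\ref{lem:rho}(\ref{lem:rho:tail}), this gives the next lemma.

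\begin{lemma}
\label{lem:T}
If $\rho_k(w)>\|y\|$, then $T(y+w)\cap[k,\infty)=T(w)\cap[k,\infty)$.
\end{lemma}


\subsection{The coloring}

\begin{definition}
\label{def:coloring}
For $x\in B\setminus O_\infty$, let
$$s(x)=\min\{t\in T(x):t\geq\ell(x)+5\},\qquad
c(x)=\begin{cases}0&\text{if }s(x)\leq\mu(x),\\ 1&\text{if }s(x)>\mu(x).\end{cases}$$
We call $c$ the \emph{coloring associated with $O$ and $\mu$}.
\end{definition}

The margin $5$ is there because the sets $O_k$ need not be subgroups.

\begin{lemma}
\label{lem:continuous}
If $B$ is a topological group, $O$ is a topological scale and $\mu$ is continuous, then $c$ is continuous.
\end{lemma}

\begin{proof}
The sets $V_n+O_k$ are clopen, so each $\rho_k$ is continuous. Fix $x\notin O_\infty$ and put $n=\max\{\|x\|,\ell(x)+5\}$. Then $n\in T(x)$, so $s(x)\leq n$. All $x'$ sufficiently close to $x$ satisfy $\ell(x')=\ell(x)$, $\mu(x')=\mu(x)$ and
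$$\rho_k(x')=\rho_k(x)\leq n\quad\text{for all }k\leq n.$$
For such $x'$ and $k\leq n$, the interval $(k,\rho_k(x')]$ equals $(k,\rho_k(x)]$ and lies in $[0,n]$. Downward induction from $n$ gives $T(x')\cap[0,n]=T(x)\cap[0,n]$. Hence $s(x')=s(x)$ and $c(x')=c(x)$.
\end{proof}

\begin{definition}
A sequence $(z_i)_{i\in\omega}$ of nonzero elements of $B$ is
\begin{enumerate}
\item \emph{null} if $\mu(z_i)\to\infty$ and, for each $y\neq0$, we have $y+z_i\neq 0$ and $\mu(y+z_i)=\mu(y)$ for all but finitely many $i$,
\item a \emph{$k$-sequence} if it is null, all its terms belong to $O_k$, and $\rho_{k+2}(z_i)\to\infty$.
\end{enumerate}
\end{definition}

A family which contains $k$-sequences for infinitely many $k$ plays the role of a set outside $\fin^2$, with the sequences as its infinite sections. We now show that such a family cannot be monochromatic.

\begin{theorem}
\label{thm:coloring}
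Let $\cZ$ be a family of sequences which contains a $k$-sequence for infinitely many $k$. Let $S$ be the set of those elements of $B\setminus O_\infty$ which are sums of at most three terms of sequences from $\cZ$. Then $c$ is not constant on $S$.
\end{theorem}

\begin{proof}
We will use without comment that if $\rho_{n}(x)>0$, then $x\notin O_\infty$ and $\ell(x)<n$. Suppose that $c$ is constant on $S$. There are two cases.

\emph{Case 1.} $s(x)>\mu(x)$ for all $x\in S$.

Take from $\cZ$ a $k$-sequence and a $j$-sequence with $j\geq k+8$. Choose a term $y$ of the first one such that
$$\rho_{k+2}(y)>0\quad\text{and}\quad\mu(y)\geq j+6.$$
Then choose a term $w$ of the second one such that
$$\rho_{j+2}(w)>\|y\|,\quad\mu(w)>\|y\|\quad\text{and}\quad\mu(y+w)=\mu(y).$$
Put $x=y+w$ and $t=k+7$.

Since $w\in O_{k+3}$, Lemma~\ref{lem:rho}(\ref{lem:rho:head}) gives $\rho_{k+3}(x)\geq\rho_{k+2}(y)>0$. Hence $x\in S$ and $\ell(x)+5\leq t$. From $s(x)>\mu(x)=\mu(y)$ we get
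\begin{equation}
\label{eq:low}
T(x)\cap[t,\mu(y)]=\emptyset.
\end{equation}
Similarly, $w\in S$ and $\ell(w)+5\leq j+6$, so $T(w)\cap[j+6,\mu(w)]=\emptyset$. By Lemma~\ref{lem:T},
\begin{equation}
\label{eq:high}
T(x)\cap[j+6,\mu(w)]=\emptyset.
\end{equation}
As $t\leq j+6\leq\mu(y)$, equations \eqref{eq:low} and \eqref{eq:high} show that $t\notin T(x)$ and that $T(x)\cap(t,\mu(w)]=\emptyset$.

On the other hand $w\in O_{t+1}$, so Lemma~\ref{lem:rho}(\ref{lem:rho:head}) gives
$$\rho_t(x)\leq\rho_{t+1}(y)\leq\|y\|<\mu(w).$$
Thus $T(x)\cap(t,\rho_t(x)]=\emptyset$, and $t\in T(x)$ by \eqref{eq:T}. This is a contradiction.

\emph{Case 2.} $s(x)\leq\mu(x)$ for all $x\in S$.

Take from $\cZ$ a $k$-sequence $(z_i)$ with $k\geq2$, and then a $j$-sequence $(w_l)$ with $j>\max\{k,\mu(z_0)\}$. Put $m=\mu(w_0)$. We first show that
\begin{equation}
\label{eq:bounded}
T(w_l)\cap[j+2,m]\neq\emptyset\quad\text{for all but finitely many }l.
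\end{equation}
Let $l$ be so large that $\rho_{j+2}(w_l)>\|w_0\|$ and $\mu(w_0+w_l)=m$. Then $u=w_0+w_l$ belongs to $S$ by Lemma~\ref{lem:rho}(\ref{lem:rho:tail}), and $u\in O_{j-1}$. Hence $j+4\leq s(u)\leq m$. By Lemma~\ref{lem:T} we have $s(u)\in T(w_l)$, which proves \eqref{eq:bounded}.

Choose $i$ such that $\rho_{k+2}(z_i)>\max\{m,\|z_0\|\}$ and $\mu(z_0+z_i)=\mu(z_0)$. Put $y=z_0+z_i$. Then $y\in O_{k-1}$, and $\rho_{k+2}(y)>m$ by Lemma~\ref{lem:rho}(\ref{lem:rho:tail}). Next, choose a term $w$ of $(w_l)$ such that
$$\rho_{j+2}(w)>\|y\|,\quad\mu(y+w)=\mu(y)\quad\text{and}\quad T(w)\cap[j+2,m]\neq\emptyset.$$
Put $x=y+w$. Then $x\in S$ by Lemma~\ref{lem:rho}(\ref{lem:rho:tail}), and $x\in O_{k-2}$. Therefore $t=s(x)$ satisfies
$$k+3\leq t\leq\mu(x)=\mu(z_0)<j.$$
In particular $w\in O_t$, so Lemma~\ref{lem:rho}(\ref{lem:rho:head}) gives
$$\rho_t(x)\geq\rho_{t-1}(y)\geq\rho_{k+2}(y)>m.$$
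It follows that $[j+2,m]\subseteq(t,\rho_t(x)]$. By Lemma~\ref{lem:T}, the set $T(x)$ meets $[j+2,m]$. Thus $t\notin T(x)$ by \eqref{eq:T}, although $t=s(x)\in T(x)$. This is a contradiction.
\end{proof}


\section{Countable groups}
\label{sec:countable}

In this section the function $\mu$ is the level function of one scale, while the scale $O$ comes from a reduction of $\fin^2$.

\begin{definition}
A topological scale $P$ on a Boolean group is \emph{fine} if $P_\infty=\{0\}$ and for each $y\neq0$ there is $n$ such that $y+P_n\subseteq P_r\setminus P_{r+1}$, where $r=\ell_P(y)$.
\end{definition}

\begin{lemma}
\label{lem:fine}
Every countable nondiscrete Boolean topological group $G$ has a fine scale.
\end{lemma}

\begin{proof}
Being countable and regular, $G$ has a base of clopen sets. Let $G\setminus\{0\}=\{g_n:n\in\omega\}$ and $P_0=G$. Given $P_0,\dots,P_n$, choose a clopen neighborhood $P_{n+1}$ of $0$ so small that
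\begin{itemize}
\item $P_{n+1}+P_{n+1}\subseteq P_n$ and $g_n\notin P_{n+1}$,
\item for all $i,r\leq n$, the set $g_i+P_{n+1}$ is contained in $P_r$ or disjoint from $P_r$.
\end{itemize}
The resulting scale is fine.
\end{proof}

The next theorem does not assume extremal disconnectedness.

\begin{theorem}
\label{thm:countable}
Let $P$ be a fine scale on a countable Boolean topological group $G$. If $\fin^2\leq_{\Kat}(\cF_P)^*$, then there is a continuous $c:G\setminus\{0\}\to\{0,1\}$ which takes both values in every neighborhood of $0$.
\end{theorem}

\begin{proof}
Put $\mu=\ell_P$. Since $P$ is fine, every sequence $(z_i)$ of nonzero elements with $\mu(z_i)\to\infty$ is null. Let $(A_k)$ be given by Lemma~\ref{lem:columns} for $\cF_P$. As $A_k\in\cF_P$, we can choose inductively a topological scale $O$ such that
$$O_k\subseteq P_k\quad\text{and}\quad\ell_P[O_k]\subseteq A_k\quad\text{for all }k.$$
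Then $O_\infty=\{0\}$. Fix finite subgroups $V_n$ as in Section~\ref{sec:coloring}, and let $c$ be the coloring associated with $O$ and $\mu$. It is continuous by Lemma~\ref{lem:continuous}.

Let $H$ be a neighborhood of $0$. Take a neighborhood $H'$ of $0$ such that all sums of at most six elements of $H'$ lie in $H$. We will show that for every $r$ there are $k>r$ and a $k$-sequence contained in $H'+H'$. By Theorem~\ref{thm:coloring}, this implies that $c$ takes both values in $H$.

Fix $r$. The set $\ell_P[H'\cap O_{r+2}]$ belongs to $\cF_P$. Hence there are $q\in\omega$ and nonzero elements $x_i\in H'\cap O_{r+2}$ such that $\mu(x_i)\to\infty$ and $\mu(x_i)\notin A_q$ for all $i$.

We claim that $\rho_{q+1}$ is unbounded on $\{x_i:i\in\omega\}$. Otherwise, as the groups $V_n$ are finite, infinitely many $x_i$ lie in one set $v+O_{q+1}$. Among them we find $x_i$ and $x_{i'}$ with $x_i+x_{i'}\neq0$ and $\mu(x_i+x_{i'})=\mu(x_i)\notin A_q$. But $x_i+x_{i'}\in O_q$, which contradicts $\ell_P[O_q]\subseteq A_q$.

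The function $\rho_{r+2}$ vanishes on the sequence $(x_i)$. So there is $k>r$ such that, on this sequence, $\rho_{k+1}$ is bounded and $\rho_{k+2}$ is unbounded. Passing to a subsequence, we may assume that $\rho_{k+2}(x_i)\to\infty$ and that all $x_i$ lie in one set $v+O_{k+1}$. For each $i$ choose $i'$ such that
$$\rho_{k+2}(x_{i'})>\max\{i,\|x_i\|\}\quad\text{and}\quad\mu(x_i+x_{i'})=\mu(x_i),$$
and put $z_i=x_i+x_{i'}$. Then $z_i\in(H'+H')\cap O_k$ and $\mu(z_i)\to\infty$. Moreover, $\rho_{k+2}(z_i)>i$ by Lemma~\ref{lem:rho}(\ref{lem:rho:tail}). Thus $(z_i)$ is a $k$-sequence.
\end{proof}

\begin{corollary}\
\label{cor:countable}
\begin{enumerate}
\item If $P$ is a fine scale on a countable extremally disconnected Boolean group, then $\cF_P$ is a P-point.\label{cor:countable:fine}
\item If there is a countable nondiscrete extremally disconnected group, then there is a P-point.\label{cor:countable:group}
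\item If some extremally disconnected group contains a countable nonclosed set, then there is a P-point.\label{cor:countable:subset}
\end{enumerate}
\end{corollary}

\begin{proof}
(\ref{cor:countable:fine}) By Lemma~\ref{lem:filter}, $\cF_P$ is an ultrafilter. Theorem~\ref{thm:countable} and Lemma~\ref{lem:ED}(\ref{lem:ED:constant}) give $\fin^2\not\leq_{\Kat}(\cF_P)^*$, so Theorem~\ref{thm:P-point} applies.

(\ref{cor:countable:group}) By Theorem~\ref{thm:known}(\ref{thm:known:boolean}) and Lemma~\ref{lem:ED}(\ref{lem:ED:subspace}), we may assume that the group is Boolean. Now use Lemma~\ref{lem:fine} and (\ref{cor:countable:fine}).

(\ref{cor:countable:subset}) Let $X$ be countable and $x\in\overline{X}\setminus X$. The subgroup generated by $X\cup\{x\}$ is countable and nondiscrete. It is extremally disconnected by Lemma~\ref{lem:ED}(\ref{lem:ED:subspace}), so (\ref{cor:countable:group}) applies.
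\end{proof}

Item (\ref{cor:countable:subset}) extends Zelenyuk's theorem \cite{Zel06}, in which the countable set was required to be discrete.


\section{Groups with linear topologies}
\label{sec:linear}

If all countable subsets of a group are closed, then its countable subgroups are discrete and Section~\ref{sec:countable} says nothing about it. For linear topologies we can use countable quotients instead. The price is that a reduction of $\fin^2$ is needed twice.

In the next three statements, $G$ is an extremally disconnected Boolean group with a linear topology. By a \emph{chain} we mean a topological scale on $G$ which consists of subgroups. If $K$ is a chain, $\ell_K(x)=k$ and $y\in K_{k+1}$, then $\ell_K(x+y)=k$.

\begin{lemma}
\label{lem:infinite-index}
Let $L$ be a chain such that $\cF_L$ is not a P-point. Then there is a chain $K$ such that, for every open subgroup $H$, the set
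$$I(H)=\{k\in\omega:H\cap K_{k+1}\text{ has infinite index in }H\cap K_k\}$$
belongs to $\cF_K$.
\end{lemma}

\begin{proof}
Let $(A_k)$ be given by Theorem~\ref{thm:P-point} and Lemma~\ref{lem:columns} for the ultrafilter $\cF_L$. Choose a chain $K$ with $K_k\subseteq L_k$ and $\ell_L[K_k]\subseteq A_k$ for all $k$.

First we show that $I(H)\neq\emptyset$ for every open subgroup $H$. There is $q$ such that $\ell_L[H]\setminus A_q$ is infinite. For each $n$ in this set pick $x_n\in H$ with $\ell_L(x_n)=n$. If $n<n'$, then $\ell_L(x_n+x_{n'})=n\notin A_q$, so $x_n+x_{n'}\notin K_q$. Hence $H\cap K_q$ has infinite index in $H$, and some $k<q$ belongs to $I(H)$.

Now suppose that $I(H)\notin\cF_K$. Since $\cF_K$ is an ultrafilter, there is an open subgroup $H'\subseteq H$ with $\ell_K[H']\cap I(H)=\emptyset$. But $I(H')\subseteq\ell_K[H']\cap I(H)$, and $I(H')\neq\emptyset$ by the previous paragraph. This is a contradiction.
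\end{proof}

The coloring in the next proof is the known one which refutes uncountable versions of Hindman's theorem (see \cite{FB}).

\begin{lemma}
\label{lem:countable-index}
For every chain $J$ there is an open subgroup $G'$ such that $G'\cap J_m$ has countable index in $G'$ for all $m$.
\end{lemma}

\begin{proof}
Fix a basis of each vector space $J_m/J_{m+1}$. If $\ell_J(x)=m$, let $n(x)$ be the size of the support of $x+J_{m+1}$ in this basis. The parity of $\lfloor\log_2n(x)\rfloor$ is a continuous function on $G\setminus J_\infty$. By Lemma~\ref{lem:ED}(\ref{lem:ED:constant}), it is constant on $G'\setminus J_\infty$ for some open subgroup $G'$.

It suffices to show that the image of $G'\cap J_m$ in $J_m/J_{m+1}$ is countable for each $m$. If it is not, then the $\Delta$-system lemma gives $x_1,\dots,x_4\in G'\cap J_m$ whose supports form a $\Delta$-system, each with the same number $r\geq1$ of points outside the root. Then $n(x_1+x_2)=2r$ and $n(x_1+x_2+x_3+x_4)=4r$. These two elements of $G'$ have different colors, a contradiction.
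\end{proof}

\begin{theorem}
\label{thm:linear}
If $G$ is not a P-space, then there is a chain $K$ such that $\cF_K$ is a P-point.
\end{theorem}

\begin{proof}
Since $G$ is homogeneous and is not a P-space, countably many open subgroups have an intersection which is not a neighborhood of $0$. So a chain exists. Suppose that no chain gives a P-point. Let $K$ be as in Lemma~\ref{lem:infinite-index}, and let $(A_m)$ be given by Theorem~\ref{thm:P-point} and Lemma~\ref{lem:columns} for $\cF_K$. Choose a chain $J$ such that
$$J_m\subseteq K_m\quad\text{and}\quad\ell_K[J_m]\subseteq A_m\quad\text{for all }m.$$
Let $G'$ be given by Lemma~\ref{lem:countable-index} for $J$.

For each $m$, consider the countable group $B_m=G'/(G'\cap J_{m+1})$ and the quotient map $\pi_m:G'\to B_m$. The subgroups
$$O^m_k=\pi_m[G'\cap K_k]\qquad(k\in\omega)$$
form a scale $O^m$ on $B_m$. We claim that
\begin{equation}
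\label{eq:levels}
\text{if $x\in G'$ and $\ell_K(x)=k\notin A_{m+1}$, then $\pi_m(x)\in O^m_k\setminus O^m_{k+1}$.}
\end{equation}
Clearly $\pi_m(x)\in O^m_k$. If $\pi_m(x)\in O^m_{k+1}$, then $x+y\in J_{m+1}$ for some $y\in K_{k+1}$. Thus $k=\ell_K(x+y)\in A_{m+1}$, which is false. This proves \eqref{eq:levels}.

Fix a basis of $B_m$ indexed by natural numbers. For $b\in B_m\setminus\{0\}$, let $\mu_m(b)$ be the least index in the support of $b$. Every sequence of nonzero elements on which $\mu_m$ tends to infinity is null. Fix finite subgroups of $B_m$ as in Section~\ref{sec:coloring}, and let $c_m$ be the coloring associated with $O^m$ and $\mu_m$. For $x\in G'\setminus K_\infty$ define
$$c(x)=c_m(\pi_m(x)),\quad\text{where $m$ is such that }\ell_K(x)\in A_m\setminus A_{m+1}.$$
This makes sense by \eqref{eq:levels}. If $\ell_K(x)=k\in A_m\setminus A_{m+1}$, then $c$ is constant on the open set $x+(G'\cap K_{k+1}\cap J_{m+1})$. So $c$ is continuous. By Lemma~\ref{lem:ED}(\ref{lem:ED:constant}), there is an open subgroup $H\subseteq G'$ such that $c$ is constant on $H\setminus K_\infty$.

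Since $I(H)\in\cF_K$, there is $m$ for which the set
$$C=I(H)\cap(A_m\setminus A_{m+1})$$
is infinite. Let $k\in C$. Choose $x^k_i\in H\cap K_k$, for $i\in\omega$, which are linearly independent modulo $K_{k+1}$. Passing to a subsequence, we may assume that each coordinate of $\pi_m(x^k_i)$ in the basis of $B_m$ is eventually constant as $i\to\infty$. Put
$$z^k_i=x^k_{2i}+x^k_{2i+1}.$$
These elements of $H\cap K_k$ are also linearly independent modulo $K_{k+1}$. By \eqref{eq:levels}, the elements $\pi_m(z^k_i)$ are nonzero, belong to $O^m_k$, and lie in pairwise distinct cosets of $O^m_{k+1}$. Hence $\rho_{k+1}$, and so $\rho_{k+2}$, tends to infinity on them. Moreover, $\mu_m(\pi_m(z^k_i))\to\infty$ by the choice of the subsequence. Thus $(\pi_m(z^k_i))_{i\in\omega}$ is a $k$-sequence in $B_m$.

Finally, let $x$ be a nonempty sum of distinct elements $z^k_i$ with $k\in C$. Then $x\in H$. By linear independence, $\ell_K(x)$ is the least $k$ which occurs in the sum, so $\ell_K(x)\in A_m\setminus A_{m+1}$. Therefore $c_m(\pi_m(x))=c(x)$, and this value does not depend on $x$. As repeated terms cancel, $c_m$ is constant on all nonzero sums of terms of our $k$-sequences. This contradicts Theorem~\ref{thm:coloring}.
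\end{proof}

\begin{corollary}
\label{cor:linear}
Suppose that there is an extremally disconnected group with a linear topology which is not a P-space (in particular, one which is nondiscrete and smaller than every measurable cardinal). Then there is a P-point.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:known}(\ref{thm:known:boolean}), the group has an open Boolean subgroup. This subgroup is extremally disconnected, has a linear topology and is not a P-space, so Theorem~\ref{thm:linear} applies. The statement in parentheses follows from Theorem~\ref{thm:known}(\ref{thm:known:isbell}).
\end{proof}


\section{By-products}
\label{sec:by-products}

We begin with the consistency statement announced in the Introduction. Its last item shows that the necessary condition found in \cite{RS} is not sufficient.

\begin{corollary}
\label{cor:consistency}
If ZFC is consistent, then so is ZFC together with all of the following.
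\begin{enumerate}
\item Every extremally disconnected group with a linear topology is discrete.\label{cor:consistency:linear}
\item Every countable subset of an extremally disconnected group is closed.\label{cor:consistency:countable}
\item There is a rapid ultrafilter, and even a Q-point.\label{cor:consistency:rapid}
\end{enumerate}
Moreover, the continuum can be arbitrarily large.
\end{corollary}

\begin{proof}
Force over $L$ with the countable support product of $\kappa$ copies of Silver forcing, where $\kappa>\omega_1$ is regular. The extension has no measurable cardinals, and its continuum is $\kappa$. It has no P-points by a theorem of Chodounsk\'y and Guzm\'an \cite{CG} (see \cite{CGV} for a short proof). So (\ref{cor:consistency:linear}) and (\ref{cor:consistency:countable}) follow from Corollaries~\ref{cor:linear} and \ref{cor:countable}. The forcing is $\omega^\omega$-bounding, hence $\mathfrak{d}=\omega_1$ in the extension. This implies that there is a Q-point (see \cite{HvM}), and Q-points are rapid.
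\end{proof}

Recall that a Tychonoff space is an \emph{F-space} if any two disjoint cozero sets are completely separated. Basically disconnected spaces are examples.

\begin{proposition}
If there are no P-points, then every countable subset of a topological group which is an F-space is closed.
\end{proposition}

\begin{proof}
A countable nonclosed set is contained in a countable nondiscrete subgroup $D$. Countable subspaces of F-spaces are $C^*$-embedded, and so they are F-spaces (see \cite[Chapter~14]{GJ}). Every open subset of $D$ is a cozero set, hence $D$ is extremally disconnected. Now apply Corollary~\ref{cor:countable}(\ref{cor:countable:group}).
\end{proof}

Theorem~\ref{thm:coloring} also has a purely combinatorial consequence: in Hindman's finite unions theorem one cannot keep the minima outside $\fin^2$.

\begin{proposition}
There is a two-coloring of the nonempty finite subsets of $\omega\times\omega$ with the following property. If $\mathcal{X}$ is a family of pairwise disjoint nonempty finite sets, and all unions of one, two or three members of $\mathcal{X}$ have the same color, then the set of lexicographic minima of the members of $\mathcal{X}$ belongs to $\fin^2$.
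\end{proposition}

\begin{proof}
Let $B$ be the group of finite subsets of $\omega\times\omega$ under symmetric difference. Let $O_k$ consist of the sets disjoint from $\{(i,j):i<k\}$, and let $\mu(x)$ be the position of the first element of $x$ in a fixed enumeration of $\omega\times\omega$. We use the associated coloring. Infinitely many pairwise disjoint sets whose lexicographic minima lie in $\{k\}\times\omega$ form a null sequence in $O_k$. They lie in distinct cosets of $O_{k+1}$, so they form a $k$-sequence. By Theorem~\ref{thm:coloring}, the family $\mathcal{X}$ contains such a sequence for only finitely many $k$.
\end{proof}

In Theorem~\ref{thm:linear}, linearity provides countable discrete quotients on which the sets $T(x)$ can be computed. We do not know how to replace them in general. A positive answer to the following question would settle Arhangel'skii's problem in full.

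\begin{question}
Does the existence of an extremally disconnected group which is not a P-space imply the existence of a P-point?
\end{question}


\end{document}
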